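\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Tran}{Tran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\title{A short proof of the classification of\\
discrete complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short complete proof of Popov's classification of the infinite
irreducible discrete groups generated by reflections of a Hermitian affine
space, and determine all equivalences between them. No presentation of a finite
reflection group and no machine calculation is used. The two exceptional
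nonsplit groups arise from a single construction with semicharacters.
\end{abstract}

{\footnotesize\tableofcontents}

\section*{Introduction}

Popov classified the infinite discrete groups generated by complex affine
reflections in \cite{P}. Such a group is assembled from a finite reflection
group $K$, a lattice $T$ and a cocycle. His method is to find the root lattices
of $K$, to inspect the lattices lying over them when $K$ needs $n+1$ generating
reflections, and then to test cocycles on the defining relations of $K$. The
calculations are illustrated in \cite{P} by examples and otherwise omitted.
Rains \cite{R} derived the classification again by a case analysis, and extended
it to every characteristic. Dimension two was treated in \cite{KTY}, and root
lattices over rings of integers in \cite{N,BCM}.

The proof below removes the search through lattices and the testing of
relations. The groups $K$ that need $n+1$ generators are handled by three
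arguments.
\begin{enumerate}
\item[1)] The groups $G(6,2,n)$ and $G(6,3,n)$ contain two subgroups of coprime
indices, each generated by $n$ reflections. This forces the extension to split.
\item[2)] For $G(4,2,n)$, one product of five motions confines the whole group
to $K\ltimes\Z[i]^n$, with index at most two.
\item[3)] For the Shephard--Todd groups $K_{12}$ and $K_{31}$, a sum over a
conjugacy class leaves room for at most one nonsplit group. The action of $K$ on
the semicharacters of $T$ produces it.
\end{enumerate}
No matrices of exceptional groups are needed. Like \cite{P} and \cite{R}, we
take the classification of finite reflection groups as known. What we use from it
is listed in Section~\ref{known}.

Several ingredients are borrowed. Root lattices, Lemma~\ref{lift}, the criterion
in Lemma~\ref{root}\,a), the nested lattices of Section~\ref{chain}, and the
normalization of a cocycle on $n$ generators come from \cite{P}. We prove all of
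these here. The absence of other lattices for $K_{12}$ is also exploited in
\cite{R}, and the geometry of its nonsplit group is studied in \cite{D}. The two
averaging arguments are standard in group cohomology. Semicharacters belong to
the Appell--Humbert theorem \cite[\S2]{M}, and the cohomology class they define
was used, for Galois groups, in \cite{PS}.

\section{Notation and formulation of the problem}

\subsection{Notation}

Let $V=\C^n$, with standard basis $\eps_1,\dots,\eps_n$ and Hermitian product
$\ip{\cdot}{\cdot}$ linear in the first argument. The motion $x\mapsto gx+v$ is
written $(g,v)$. A \emph{reflection} is a motion of finite order whose fixed
points form a hyperplane, its \emph{mirror}. A linear reflection $R$ has the
\emph{root line} $\ell_R=(1-R)V$. The motion $(R,v)$ is a reflection exactly when
$R$ is a reflection and $v\in\ell_R$.

A \emph{lattice} in a complex vector space always means a discrete subgroup of
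full real rank. Lattices, or pairs of lattices, that differ by a nonzero complex
factor are \emph{similar}. We put $\zeta_m=e^{2\pi i/m}$,
$\mu_m=\langle\zeta_m\rangle$ and $\omega=\zeta_3$.

\subsection{Main problem}\label{problem}

Following \cite{P}, a discrete group $W$ generated by reflections is called an
\emph{$r$-group}. It is \emph{crystallographic} if $V/W$ is compact. Groups
conjugate under a complex affine map are \emph{equivalent}. We write $K=\Lin W$
for the group of linear parts and $T=\Tran W\subset V$ for the group of
translations.

If $V=V_1\oplus V_2$ is a $K$-invariant orthogonal decomposition, then every root
line lies in $V_1$ or in $V_2$, so $W$ is a product of groups acting on $V_1$ and
$V_2$. The converse is clear. Thus $W$ is \emph{irreducible}, that is, not such a
product, if and only if $K$ is irreducible. The problem is to list the infinite
irreducible $r$-groups up to equivalence.

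Given $K$ and $T$, the group $W$ is described by the cocycle $c\colon K\to V/T$,
where $c(g)=v+T$ for $(g,v)\in W$. Moving the origin changes $c$ by a coboundary.
For finite $K$ we call $W$ \emph{split} if $c$ is a coboundary, or equivalently
if the stabilizer of some point maps onto $K$. With that point as origin,
$W=K\ltimes T$. The groups $K\ltimes T$ and $K\ltimes T'$ are equivalent exactly
when $T'=gT$ for some $g$ in the normalizer of $K$. If $K$ is irreducible,
Schur's lemma shows that such a $g$ is a scalar multiple of a unitary map.

\subsection{What is already known}\label{known}

We use two classical theorems on real groups. The first is Bieberbach's theorem
\cite[\S5.4]{Ra}: a discrete group of Euclidean motions has an invariant affine
subspace on which a subgroup of finite index acts faithfully, by a full lattice
of translations. The second says that a discrete cocompact group generated by
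real reflections is an affine Weyl group \cite[Chap.~VI, \S2]{B}.

The remaining facts are standard data on finite reflection groups; see
\cite{ST,LT,C}. We write $K_j$ for the group with Shephard--Todd number $j$, and
$\mathsf A_n,\dots,\mathsf G_2$ for Weyl groups. The group $G(m,p,n)$ consists of
the monomial matrices with nonzero entries in $\mu_m$ whose product lies in
$\mu_{m/p}$. Every finite reflection group can be realized over its character
field \cite{Be}. We denote the ring of integers of this field by $\cO$.

The irreducible groups whose character field is $\Q$ or imaginary quadratic form
three lists. In all of them $\cO$ is a principal ideal domain.

\medskip\noindent
\textbf{(I) Groups with one orbit of root lines.}
\[
\begin{array}{l|l}
\Q & \mathsf A_n\ (n\ge1),\ \mathsf D_n\ (n\ge4),\
 \mathsf E_6,\ \mathsf E_7,\ \mathsf E_8\\
\Q(\omega) & \mu_3,\ \mu_6,\ G(3,3,n),\ G(6,6,n)\ (n\ge3),\
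 K_4,\ K_{25},\ K_{32},\ K_{33},\ K_{34}\\
\Q(i) & \mu_4,\ G(4,4,n)\ (n\ge3),\ K_8,\ K_{29},\ K_{31}\\
\Q(\sqrt{-2}) & K_{12}\\
\Q(\sqrt{-7}) & K_{24}
\end{array}
\]
All are generated by $n$ reflections, except $K_{12}$ and $K_{31}$, which need
$n+1$.

In each case the traces generate the ring $\cO$. Indeed, a nonreal group here
other than $K_{12}$ and $K_{24}$ contains either a reflection of order
$m\in\{3,4,6\}$, of trace $n-1+\zeta_m$, or a reflection subgroup $G(m,m,3)$ with
such an $m$, and hence an element of trace $n-3+\zeta_m$. The groups $K_{12}$ and
$K_{24}$ have elements of traces $\sqrt{-2}$ and $(-1+\sqrt{-7})/2$.

The group $K_{12}\cong\mathrm{GL}_2(\mathbb F_3)$ has rank $2$. It contains $-1$,
a reflection subgroup $\mathsf G_2$, and a conjugacy class of six elements of
trace $\sqrt{-2}$. The group $K_{31}$ has rank $4$. It contains the scalar $i$
and a reflection subgroup $\mathsf F_4$. All reflections in these two groups have
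order $2$. Each of the two has the largest order among the reflection groups with
its rank and character field.

\medskip\noindent
\textbf{(II) Chains.} These groups are generated by reflections $R_1,\dots,R_n$,
$n\ge2$, with root lines $\ell_j$ and determinants $\theta_j$. The lines $\ell_j$
and $\ell_l$ are orthogonal for $|j-l|>1$. There is an index $k$ such that
$\ell_1,\dots,\ell_k$ lie in one orbit and $\ell_{k+1},\dots,\ell_n$ in another.
The numbers $\kappa_j=\Tr\bigl((1-R_j)(1-R_{j+1})\bigr)$ satisfy
$\kappa_j=-\theta_j=-\theta_{j+1}$ for $j\ne k$. We put $\kappa=\kappa_k$.
\[
\begin{array}{c|ccccc}
K & G(m,1,n),\ m=2,3,4,6 & \mathsf F_4 & \mathsf G_2 & K_5 & K_{26}\\ \hline
k & 1 & 2 & 1 & 1 & 2\\
\theta_1,\ \theta_n & \zeta_m,\ -1 & -1,\ -1 & -1,\ -1 & \omega,\ \omega
 & \omega,\ -1\\
\kappa & 1-\zeta_m & 2 & 3 & -2\omega & 1-\omega
\end{array}
\]
Here $G(2,1,n)=\mathsf B_n$, and $\cO=\Z[\theta_1]$ throughout.

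\medskip\noindent
\textbf{(III)} The groups $G(4,2,n)$, $G(6,2,n)$ and $G(6,3,n)$, with $n\ge2$.

\section{Formulation of the results}

\subsection{Ingredients of the description}\label{ingr}

For a nonreal group $K$ in (I), take a nonzero vector $\alpha$ on a root line and
put
\[
\Lambda_K=\sum_{g\in K}\cO\,g\alpha .
\]
For $K$ in (II), take $0\ne e_1\in\ell_1$ and define $e_{j+1}=(1-R_{j+1})e_j$.
For lattices $L,L'\subset\C$ put
\[
\Lambda(L,L')=Le_1+\dots+Le_k+L'e_{k+1}+\dots+L'e_n .
\]
For $K=G(4,2,n)$ put
\begin{align*}
\Gamma&=\{x\in\cO^n\mid x_1+\dots+x_n\in(1+i)\cO\},\\
W^*&=\{(g,v)\in K\ltimes\cO^n\mid v\in\Gamma\iff g\in G(4,4,n)\}.
\end{align*}

\subsection{The classification}

\subsubsection{Theorem \textmd{(Infinite irreducible $r$-groups)}}\label{main}
{\it
\begin{enumerate}
\item[\rm a)] The noncrystallographic infinite irreducible $r$-groups are, up to
equivalence, the complexifications of the irreducible affine Weyl groups.
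\item[\rm b)] The split irreducible crystallographic $r$-groups are, up to
equivalence, the groups $K\ltimes T$ of Table~$1$. The equivalences among them
are generated by similarity of $L$, similarity of $(L,L')$, and, for
$K=\mathsf B_2,\mathsf F_4,\mathsf G_2$, the flip
$(L,L')\mapsto(L',\kappa^{-1}L)$.
\item[\rm c)] Up to equivalence there is exactly one nonsplit crystallographic
$r$-group for each of the linear parts $G(4,2,n)$ $(n\ge2)$, $K_{12}$, $K_{31}$,
and none for any other irreducible linear part. The first is $W^*$, with
$T=\Gamma$. The other two have $T=\Lambda_K$.
\end{enumerate}}

\begin{center}\small
\textbf{Table 1.} The split irreducible crystallographic $r$-groups\\[2mm]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}\hline
$K$ & $T$ & Name in \cite[Table 2]{P}\\ \hline
real, in (I), root system $\Phi$ & $\sum_{\alpha\in\Phi}L\alpha$, any $L$ &
 $[\mathsf A_n]^\tau$, $[G(2,2,n)]^\tau$, $[\mathsf E_n]^\tau$\\
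nonreal, in (I) & $\Lambda_K$ & $[K_3(m)]$, $[G(m,m,n)]$, $[K_j]$\\ \hline
$\mathsf B_n$, $\mathsf F_4$, $\mathsf G_2$ &
 $\Lambda(L,L')$, $L\subseteq L'\subseteq\kappa^{-1}L$ &
 $[G(2,1,n)]^\tau_j$, $[\mathsf F_4]^\tau_j$, $[G(6,6,2)]^\tau_j$\\
$G(3,1,n)$, $G(4,1,n)$, $K_{26}$ &
 $\Lambda(\cO,\cO)$; \ $\Lambda(\cO,\kappa^{-1}\cO)$ & $[K]_1$; \ $[K]_2$\\
$G(6,1,n)$, $K_5$ & $\Lambda(\cO,\cO)$ & $[K]$\\ \hline
$G(6,2,n)$, $G(6,3,n)$ & $\cO^n$ & $[K]_1$\\
$G(6,2,2)$ & $\{x\in\cO^2\mid x_1-x_2\in\sqrt{-3}\,\cO\}$ & $[K]_2$\\
$G(6,3,2)$ & $\{x\in\cO^2\mid x_1-\bar x_2\in2\cO\}$ & $[K]_2$\\
$G(4,2,n)$ & $\Gamma$; \ $\cO^n$ & $[K]_1$; \ $[K]_2$\\ \hline
\end{tabular}
\end{center}

Part a) is proved in Section~\ref{S3}. Parts b) and c) are proved in
Section~\ref{S4} when $K$ is generated by $n$ reflections, and in
Section~\ref{S5} otherwise.

\subsection{Further remarks}

a) Theorem~\ref{main} contains Theorems 2.2.1 and 2.6.1 of \cite{P}, the groups
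in c) being the starred groups there. To recover the continuous families, write
$[a,b]=\Z a+\Z b$ and take $L=[1,\tau]$ with $\tau$ in the standard fundamental
domain $\Omega$ of the modular group. For $\kappa\in\{2,3\}$ the possible $L'$
are
\[
L,\qquad [1,(\tau+j)/\kappa]\quad(0\le j<\kappa),\qquad
[1/\kappa,\tau],\qquad \kappa^{-1}L .
\]
These are the five families for $\mathsf B_n$, $n\ge3$. When the flip is
available, it turns the last type into the first. It turns the third type into a
pair similar to $([1,\kappa\tau],[1,\tau])$, which is of the second type because
an integer translate of $\kappa\tau$ lies in $\Omega$. There remain three
families each for $\mathsf B_2$ and $\mathsf F_4$, and four for $\mathsf G_2$, as
in \cite{P}. We do not rely on the coordinates printed there, which contain some
misprints. For instance, $[\mathsf F_4]_2^\beta$ should be read as
$\Lambda([1,\beta],[1,\beta/2])$.

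b) Two repetitions in \cite[Table 2]{P} are missing from the list of equivalences
\cite[Table 3]{P}. One comes from $G(2,2,3)=\mathsf A_3$. The other is
$[G(4,2,2)]_3$. Its lattice is similar to $\cO(i,-1)+\cO(i,1)$, and the matrix
with these two columns normalizes $G(4,2,2)$. So this group is equivalent to
$[G(4,2,2)]_2$.

c) A further group with linear part $G(6,2,2)$ was proposed in \cite{GM}, and is
recorded as nonsplit in \cite{PuS}. The foreword of \cite{P} reports that the
proposal was withdrawn in a letter. Lemma~\ref{six} shows directly that no such
nonsplit group exists.

\section{Auxiliary results and the noncrystallographic groups}\label{S3}

\subsection{Translations and linear parts}\label{tran}

Let $W$ be an infinite irreducible $r$-group. Bieberbach's theorem gives an
invariant real affine subspace $A$ and a subgroup $H$ of finite index acting on
it by translations. The direction $V_0$ of $A$ is nonzero and $K$-invariant, so
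$V_0+iV_0=V$. The linear part of an element of $H$ is trivial on $V_0$ and
complex linear, hence trivial. Therefore $K$ is finite, and $T$ has full rank in
$V_0$.

The invariant complex subspace $V_0\cap iV_0$ is $0$ or $V$. Suppose it is $0$.
Then $V/W$ is not compact, and $W$ is the complexification of its restriction to
$A$. This restriction is discrete, cocompact, irreducible and generated by real
reflections, so it is an irreducible affine Weyl group. Conversely, the
complexification of such a group is an irreducible noncrystallographic $r$-group.
If $V_0\cap iV_0=V$, then $T$ is a lattice and $W$ is crystallographic. This
proves Theorem~\ref{main}\,a).

\emph{From now on $K$ is a finite irreducible reflection group and $T$ is a
$K$-invariant lattice.} For a root line $\ell=\ell_R$ put $T_\ell=T\cap\ell$.
Since
\begin{equation}\label{basic}
(1-R)T\subseteq T_\ell,
\end{equation}
$T_\ell$ is a lattice in $\ell$. The scalars mapping it into itself form either
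$\Z$ or an order in an imaginary quadratic field. By Schur's lemma, the sum of
the elements of the conjugacy class $C$ of $g\in K$ is the scalar
\begin{equation}\label{class}
z_C=|C|\,\Tr(g)/n .
\end{equation}
This scalar maps $T$, and hence $T_\ell$, into itself. So \emph{$K$ belongs to
one of the lists {\rm(I)--(III)}}.

\subsection{Lifting of reflections}

\subsubsection{Lemma}\label{lift}
{\it Let $W$ be an $r$-group with linear part $K$.
\begin{enumerate}
\item[\rm a)] If a set $S$ of reflections generates $K$, then every root line is
conjugate to the root line of an element of $S$.
\item[\rm b)] Every reflection in $K$ is the linear part of a reflection in $W$.
\item[\rm c)] Let $K'\subseteq K$ be generated by reflections with linearly
independent root lines. Then $K'\subset W$ for a suitable choice of origin. In
particular, $W$ splits if $K$ is generated by $n$ reflections.
\end{enumerate}}

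\begin{proof}
Fix a root line $\ell$, and let $K_\ell$ consist of $1$ and the reflections with
root line $\ell$. Let $f$ be the product of linear equations of the mirrors
conjugate to $\ell^\perp$. Then $f\circ g=\chi(g)f$ for a character $\chi$ of
$K$.

Let $R$ be a reflection. Remove from $f$ the equation of the mirror of $R$, if it
occurs. The remaining product is semi-invariant under $R$ and is nonzero at some
fixed point of $R$, so it is invariant. Hence $\chi(R)=\det R$ if $\ell_R$ is
conjugate to $\ell$, and $\chi(R)=1$ otherwise.

It follows that $\chi$ is injective on $K_\ell$, and that $\chi(K)$ is generated
by the values of $\chi$ on those conjugates of elements of $S$ which lie in
$K_\ell$. These conjugates therefore generate $K_\ell$, which gives a).

For b), take for $S$ the set of linear parts of reflections in $W$. It is closed
under conjugation, so a reflection $R\in K_\ell$ is a product of elements of
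$S\cap K_\ell$. The corresponding product of reflections in $W$ is $(R,v)$ with
$v\in\ell$, and this is a reflection.

For c), lift the generators of $K'$ by b). The mirrors of the lifts have
independent normals, so they have a common point, which we take as origin. If $n$
reflections generate $K$, their root lines span $V$ and are thus independent.
\end{proof}

\subsection{Root lattices}

Put $T^0=\sum_\ell T_\ell$, the sum being over all root lines. If $T=T^0$, then
$T$ is called a \emph{root lattice}.

\subsubsection{Lemma}\label{root}
{\it
\begin{enumerate}
\item[\rm a)] If $K\ltimes T$ is an $r$-group, then $T$ is a root lattice.
Conversely, let $T$ be a root lattice, and let $W$ be a group of motions with
$\Lin W=K$ and $\Tran W=T$ in which every reflection of $K$ lifts to a
reflection. Then $W$ is an $r$-group.
\item[\rm b)] If $K$ has a reflection subgroup $\mathsf G_2$ or $\mathsf F_4$ of
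rank $n$, then every $K$-invariant lattice is a root lattice.
\end{enumerate}}

\begin{proof}
a) All reflections of $K\ltimes T$ lie in $K\ltimes T^0$. For the converse, if
$(R,v)\in W$ is a reflection, so is $(R,v+t)$ for every $t\in T_{\ell_R}$. Hence
the subgroup generated by reflections contains $T^0=T$, and it maps onto $K$.

b) A Coxeter element $y$ of the subgroup satisfies $y-y^2=1$ or $y^2-y^4=1$, so
$T=(1-y)T$. By \eqref{basic}, $K$ acts trivially on $T/T^0$. Thus
$(1-y)T\subseteq T^0$.
\end{proof}

\section{Invariant lattices}\label{S4}

We now find the root lattices of the groups in (I) and (II), up to the action of
the normalizer. By Lemmas \ref{lift}\,c) and \ref{root}\,a), this settles
Theorem~\ref{main} for all of these groups except $K_{12}$ and $K_{31}$.

\subsection{One orbit of root lines}\label{one}

\subsubsection{Lemma}\label{traces}
{\it If $K$ is in {\rm(I)} and $T$ is any invariant lattice, then each $T_\ell$
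is an $\cO$-module.}

\begin{proof}
The lattices $T_\ell$ are conjugate, so they have the same ring $B$ of scalar
multipliers. Let $R$ be a reflection and $g\in K$. The operator $(1-R)g$ maps $V$
into $\ell_R$, so it acts on this line as multiplication by its trace. It also
maps $T_{\ell_R}$ into itself. Hence $\Tr g-\Tr Rg\in B$. Starting from
$\Tr1=n$, induction on the number of reflections in a product shows that $B$
contains all traces. These generate $\cO$.
\end{proof}

A root lattice is the sum of the conjugates of a single $T_\ell$. If $K$ is
nonreal, then $T_\ell=\cO\alpha$ because $\cO$ is principal. So every root
lattice is similar to $\Lambda_K$. Conversely, realize $K$ over its character
field $F$ and take $\alpha\in F^n$. Then $\Lambda_K$ is a finitely generated
$\cO$-submodule of $F^n$ spanning $V$, and hence is a root lattice.

If $K$ is real, write $T_\ell=L\alpha$ with $\alpha\in\Phi$. Then
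$T^0=\sum_{\alpha\in\Phi}L\alpha=\bigoplus_jL\alpha_j$, where the $\alpha_j$ are
simple roots. This is a root lattice for every $L$. It meets each root line in a
lattice similar to $L$, so the similarity class of $L$ is a complete invariant.

\subsection{Chains}\label{chain}

Let $K$ be in (II). The basis $e_j$ of Section~\ref{ingr} satisfies
\[
(1-R_{j+1})e_j=e_{j+1},\qquad (1-R_j)e_{j+1}=\kappa_je_j,\qquad
R_je_j=\theta_je_j,
\]
and $R_je_l=e_l$ for $|j-l|>1$.

Let $T$ be a root lattice and write $T_{\ell_j}=L_je_j$. The sum of the $L_je_j$
is invariant by \eqref{basic}. By Lemma~\ref{lift}\,a) it contains every
$T_\ell$, so it equals $T$. Conversely, $\bigoplus L_je_j$ is invariant, and is
then a root lattice, if and only if
\[
\theta_jL_j=L_j,\qquad \kappa_jL_{j+1}\subseteq L_j\subseteq L_{j+1}
\qquad\text{for all }j .
\]
For $j\ne k$ we have $\kappa_j=-\theta_{j+1}$, and these conditions give
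$L_j=L_{j+1}$. So the root lattices are exactly the $\Lambda(L,L')$ with
\begin{equation}\label{pair}
\theta_1L=L,\qquad\theta_nL'=L',\qquad L\subseteq L'\subseteq\kappa^{-1}L .
\end{equation}

For real $K$, only the last condition matters. For nonreal $K$, the first
condition lets us take $L=\cO$. The index $|\kappa|^2$ of $\cO$ in
$\kappa^{-1}\cO$ is $1$ for $G(6,1,n)$, and is prime for $G(3,1,n)$, $G(4,1,n)$
and $K_{26}$. For $K_5$, the lattice $L'$ is an $\cO$-module and
$\cO/\kappa\cO$ is a field. In every case $L'=\cO$ or $L'=\kappa^{-1}\cO$.

It remains to find the equivalences. The sum of the $T_\ell$ over the orbit of
$\ell_1$ is the smallest invariant subgroup containing $Le_1$, namely
$\Lambda(L,L)$. This sum and $T$ cut out on $\ell_n$ the pair $(Le_n,L'e_n)$.
Hence an element of the normalizer that preserves each of the two orbits of root
lines preserves the similarity class of $(L,L')$.

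The two orbits can be interchanged only if they have the same size and carry
reflections of the same orders. For $G(m,1,n)$ the sizes are $n$ and $mn(n-1)/2$.
This leaves $\mathsf B_2$, $\mathsf F_4$, $\mathsf G_2$ and $K_5$. For these
groups the reflections $R_n,\dots,R_1$ act on the basis
\[
e_n,\ \dots,\ e_{k+1},\ \kappa e_k,\ \dots,\ \kappa e_1
\]
by the same matrices as $R_1,\dots,R_n$ act on $e_1,\dots,e_n$. The change of
basis therefore normalizes $K$ and interchanges the orbits. It induces the flip
$(L,L')\mapsto(L',\kappa^{-1}L)$. For $K_5$ the flip identifies the two lattices
just found. This establishes the three middle rows of Table~1, together with all
their equivalences.

\section{Linear parts that need $n+1$ reflections}\label{S5}

For the groups in (III), with $m=4$ or $6$, we shall use the normalization
\begin{equation}\label{norm}
T\cap\C(\eps_j-\zeta\eps_l)=\cO(\eps_j-\zeta\eps_l)
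\qquad(j\ne l,\ \zeta\in\mu_m).
\end{equation}
For $n\ge3$ it can be achieved by scaling $T$, by Lemma~\ref{traces} applied to
the subgroup $G(m,m,n)$. By \eqref{basic}, it implies
\begin{equation}\label{dual}
x_j-\zeta x_l\in\cO\qquad(x\in T,\ j\ne l,\ \zeta\in\mu_m).
\end{equation}

\subsection{The groups $G(6,p,n)$, $p=2,3$}

\subsubsection{Lemma}\label{six}
{\it Every crystallographic $r$-group with linear part $K=G(6,p,n)$, $p=2,3$,
splits.}

\begin{proof}
The group $K$ acts on $V/T$ by $x\mapsto gx+c(g)$. Suppose a subgroup $K'$ of
index $N$ fixes a point. The sum $b$ of the images of that point under
representatives of $K/K'$ satisfies $gb+Nc(g)=b$ for all $g\in K$. So $Nc$ is a
coboundary. By Lemma~\ref{lift}\,c), this applies to $G(6,6,n)$ and to
$G(6/p,1,n)$. Their indices $6/p$ and $p^{n-1}$ are coprime, so $c$ is a
coboundary.
\end{proof}

Let $n\ge3$. Since $1-\zeta_6$ is a unit, \eqref{norm} gives $T\supseteq\cO^n$
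and \eqref{dual} gives $T\subseteq\cO^n$. Thus $T=\cO^n$, which is a root
lattice.

Let $n=2$. The group $K$ contains $G(6,6,2)=\mathsf G_2$, which is generated by
the transposition of the coordinates and $y=\diag(\zeta_6,\zeta_6^{-1})$. By
Lemma~\ref{root}\,b), every $K$-invariant lattice is a root lattice for
$\mathsf G_2$, and so also for $K$. We show that there are at most two classes of
lattices, and that the two lattices in Table~1 are inequivalent. Their invariance
is immediate from the generators given here.

\emph{The case $p=2$.} Here $K=\mathsf G_2\times\mu_3$. So $T=\Lambda(L,L')$,
where $L\subseteq L'\subseteq\frac13L$ are $\cO$-modules. We may take $L=\cO$,
and then $L'$ is $\cO$, $\frac1{\sqrt{-3}}\cO$ or $\frac13\cO$. The flip
normalizes $K$ and identifies the first case with the third. In $\cO^2$, the
shortest nonzero vectors on the root lines of $\mathsf G_2$ all have the same
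length. In the other lattice of Table~1, they include $(1,1)$ and
$\sqrt{-3}\,(1,-1)$. Since $\mathsf G_2$ contains all reflections of order $2$ in
$K$, the two lattices are inequivalent.

\emph{The case $p=3$.} Here $K$ is generated by $\mathsf G_2$ and $\diag(1,-1)$,
and it permutes the root lines of $\mathsf G_2$ transitively. So $T$ is
determined by a single $T_\ell$. The scalar $\sqrt{-3}=(y-y^{-1})\diag(1,-1)$
maps $T$ into itself. Hence the ring of multipliers of $T_\ell$ is
$\Z[\sqrt{-3}]$ or $\cO$. Both orders have class number one, so there are at most
two classes. The two lattices of Table~1 are inequivalent because only $\cO^2$ is
stable under the scalar $\omega$.

\subsection{The groups $G(4,2,n)$}

We first obtain \eqref{norm} for $n=2$. In this case $i\in K$, so each $T_\ell$
has a single generator over $\cO=\Z[i]$. The root lines form three orbits, given
by the pairs
\[
\{\eps_1,\eps_2\},\qquad\{(1,\pm1)\},\qquad\{(1,\pm i)\}.
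\]
Let $\alpha,\beta$ be generators belonging to different orbits. Then
$|\ip\alpha\beta|^2=|\alpha|^2|\beta|^2/2$. By \eqref{basic}, the number
$2\ip\alpha\beta/|\beta|^2$ lies in $\cO$, so its norm $2|\alpha|^2/|\beta|^2$ is
an integer. By symmetry, $|\alpha|^2/|\beta|^2\in\{\frac12,1,2\}$. Therefore two
of the three orbits have generators of equal length.

The matrices $\diag(1,i)$ and
$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ normalize $K$ and
permute the orbits transitively. So we may assume that these two orbits are the
last two, and, after scaling, that $(1,-1)$ is a generator. A generator
$t(1,-i)$ then has $|t|=1$, and $t(1+i)\in\cO$ by \eqref{basic}. Hence $t$ is a
unit, and \eqref{norm} holds.

Now let $n\ge2$, and let $W$ be an $r$-group with linear part $K=G(4,2,n)$ whose
lattice satisfies \eqref{norm}. By Lemma~\ref{lift} we may assume that
$G(4,4,n)\subset W$, and $W$ contains a reflection
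\[
u\colon(x_1,x_2,\dots,x_n)\mapsto(\lambda-x_1,x_2,\dots,x_n).
\]
Let $s$ be the transposition of the first two coordinates, and let
$\delta=\diag(-1,-1,1,\dots,1)$. Both lie in $G(4,4,n)$. The product
$usus\delta$ is the translation by $\lambda(\eps_1+\eps_2)$. By \eqref{norm},
$\lambda\in\cO$.

Every reflection of $K$ either lies in $G(4,4,n)$ or is conjugate to $\Lin u$ by
a permutation. So it has a lift that is a reflection in $W\cap(K\ltimes\cO^n)$.
Any other reflection lifting it differs from this one by an element of $T_\ell$,
and $T_\ell\subset\cO^n$ by \eqref{norm} and \eqref{dual}. Since reflections
generate $W$, we conclude that
\[
W\subseteq K\ltimes\cO^n .
\]
The lattices in \eqref{norm} generate $\Gamma$, which has index $2$ in $\cO^n$.
If $T=\cO^n$, then $W=K\ltimes\cO^n$. If $T=\Gamma$, then $W$ is generated by
$\Gamma$, $G(4,4,n)$ and $u$. It is $K\ltimes\Gamma$ when $\lambda\in(1+i)\cO$,
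and $W^*$ otherwise.

The set $W^*$ is indeed a group, since $G(4,4,n)$ has index $2$ in $K$ and $K$
acts trivially on $\cO^n/\Gamma$. All three groups are $r$-groups by
Lemma~\ref{root}\,a). The two split ones are inequivalent, because the generators
of the $T_\ell$ all have the same length for $T=\Gamma$ but not for $T=\cO^n$.

Finally, suppose that the stabilizer in $W^*$ of a point $a$ maps onto $K$. Then
$a$ lies on a mirror of $W^*$ of every direction. This gives
\[
a_1-a_2\in\cO,\qquad a_1-ia_2\in\cO,\qquad 2a_2\in1+(1+i)\cO .
\]
The first two conditions imply $2a_2\in(1+i)\cO$, contradicting the third. So
$W^*$ does not split.

\subsection{The groups $K_{12}$ and $K_{31}$}

Put $d=2$, $\rho=\sqrt{-2}$ for $K=K_{12}$, and $d=1$, $\rho=1+i$ for
$K=K_{31}$. Then $\cO=\Z[\sqrt{-d}]$ and $|\cO/\rho\cO|=2$. By
Lemma~\ref{root}\,b) and Section~\ref{one}, \emph{every invariant lattice is
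similar to $\Lambda_K$}. We fix $T=\Lambda_K$. The split group $K\ltimes T$ is an
$r$-group, so the next two propositions complete the proof of
Theorem~\ref{main}.

\subsubsection{Proposition \textmd{(Uniqueness)}}
{\it Up to equivalence, at most one nonsplit $r$-group has linear part $K$ and
lattice $T$.}

\begin{proof}
For a cocycle $c$ we have
\[
c(hgh^{-1})=c(h)+hc(g)-hgh^{-1}c(h).
\]
Sum this over $g$ in a conjugacy class $C$, and put $b=\sum_{g\in C}c(g)$. With
$z_C$ as in \eqref{class}, the result is $(z_C-|C|)\,c(h)=hb-b$. So $z_C-|C|$
annihilates the $\cO$-module $H^1(K,V/T)$. For $K_{31}$, the class $\{i\}$ gives
$i-1$. For $K_{12}$, the class $\{-1\}$ gives $-2$, and the class of trace
$\sqrt{-2}$ gives $3\sqrt{-2}-6$. In both cases, $\rho$ annihilates $H^1(K,V/T)$.

Choose generating reflections $R_1,\dots,R_{n+1}$, numbered so that the first $n$
root lines are independent, and let $\ell$ be the last root line. Let $M$ be the
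$\cO$-module of cocycles with
\[
c(R_1)=\dots=c(R_n)=0,\qquad c(R_{n+1})\in\ell/T_\ell\cong\C/\cO .
\]
By Lemma~\ref{lift}, the cocycle of any $r$-group lies in $M$ for a suitable
origin. Evaluation at $R_{n+1}$ embeds $M$ in $\C/\cO$.

The coboundaries in $M$ come from points of $V/T$ fixed by $R_1,\dots,R_n$. There
are finitely many such points, because the conditions
$(1-R_j)v\in T$ for $j\le n$ define a lattice. So $\rho M$ is finite, and hence
$M$ is finite. A finite submodule of $\C/\cO$ is cyclic, since $\cO$ is
principal. The image of $M$ in $H^1(K,V/T)$ is thus a cyclic module over
$\cO/\rho\cO$, and has at most two elements.
\end{proof}

\subsubsection{Proposition \textmd{(Existence)}}
{\it There is a nonsplit $r$-group with linear part $K$ and lattice $T$.}

\begin{proof}
\emph{The lattice is self-dual.} Call the $\cO$-generators of the $T_\ell$
\emph{roots}. They are conjugate up to units, so we can scale the Hermitian
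product to make $\ip\alpha\alpha=2$ for every root $\alpha$. The reflections of
$K$ are then the maps
\[
R_\alpha x=x-\ip x\alpha\alpha .
\]
By \eqref{basic}, $\ip T\alpha\subseteq\cO$. The roots span $T$ over $\cO$, so
$\ip TT\subseteq\cO$. Since $K$ contains $\mathsf A_2$, the product of some two
roots is a unit. Hence $\ip T\alpha=\cO$ for every root $\alpha$.

The lattice $\{x\mid\ip xT\subseteq\cO\}$ is invariant, so it equals $tT$ for
some $t\in\C$. Pairing with a root gives $t\in\cO$. As this lattice also contains
$T$, it equals $T$. Consider the invariant real alternating form
\[
E(x,y)=\frac{\im\ip xy}{\sqrt d}.
\]
A number $z$ lies in $\cO$ exactly when $\im z$ and $\im(\sqrt{-d}\,z)$ both lie
in $\sqrt d\,\Z$. Hence $E(x,T)\subseteq\Z$ if and only if $x\in T$. So the map
$v\mapsto E(v,\cdot)$ identifies $V/T$ with $\mathrm{Hom}(T,\R/\Z)$.

\emph{The cocycle.} Let $X$ be the set of \emph{semicharacters}, that is, of
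functions $q\colon T\to\R/\Z$ with
\[
q(x+y)=q(x)+q(y)+\tfrac12E(x,y).
\]
It is not empty: in coordinates with respect to a $\Z$-basis of $T$, it contains
$q_0(x)=\frac12\sum_{j<l}E_{jl}x_jx_l$. The group $V/T$ acts simply transitively
on $X$ by $q\mapsto q+E(v,\cdot)$, and $K$ acts compatibly by
$gq=q\circ g^{-1}$. So the equation
\[
gq_0=q_0+E(c(g),\cdot)
\]
defines a cocycle $c$. It is a coboundary exactly when $K$ fixes a point of $X$.
Let $W$ be the group of all $(g,v)$ with $v+T=c(g)$.

\emph{$W$ is an $r$-group.} Let $\alpha$ be a root, let $x\in T$, and put
$t=\ip x\alpha$. The number $\ip x{t\alpha}=|t|^2$ is real, so
$E(x,t\alpha)=0$. Therefore, for every $q\in X$,
\begin{equation}\label{key}
(R_\alpha q-q)(x)=q(x-t\alpha)-q(x)=q(-t\alpha).
\end{equation}
Thus the homomorphism $R_\alpha q_0-q_0$ factors through the surjection
$T\to\cO$, $x\mapsto t$. Every homomorphism $\cO\to\R/\Z$ has the form
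$t\mapsto\im(\lambda\bar t)/\sqrt d$ with $\lambda\in\C$, and
$\im(\lambda\bar t)/\sqrt d=E(\lambda\alpha,x)$. So
$c(R_\alpha)=\lambda\alpha+T$, and $W$ contains the reflection
$(R_\alpha,\lambda\alpha)$. By Lemma~\ref{root}\,a), $W$ is an $r$-group.

\emph{$W$ does not split.} Suppose that $K$ fixes $q\in X$. By \eqref{key}, $q$
vanishes on every $T_\ell$.

The group $K$ contains $\mathsf G_2$ if $d=2$, and $\mathsf B_2$ if $d=1$. So it
has roots $\alpha,\beta$ with $|\ip\alpha\beta|^2=d+1$. After changing the sign
of $\beta$ if necessary,
\[
\ip\alpha\beta=-1\pm\sqrt{-d}.
\]
Then $E(\alpha,\beta)=\pm1$, and $\gamma=\alpha+\beta$ satisfies
$\ip\gamma\gamma=2$. The unitary reflection $x\mapsto x-\ip x\gamma\gamma$
preserves $T$. Together with $K$ it generates a finite irreducible reflection
group. By Section~\ref{tran}, this group has the same character field as $K$, so
it equals $K$ by the maximality recalled in (I). Thus $\gamma$ lies in some
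$T_\ell$, and
\[
0=q(\gamma)=q(\alpha)+q(\beta)+\tfrac12E(\alpha,\beta)=\tfrac12
\quad\text{in }\R/\Z ,
\]
a contradiction.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Be} M.~Benard, \emph{Schur indices and splitting fields of the unitary
reflection groups}, J. Algebra \textbf{38} (1976), 318--342.

\bibitem{B} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chap.~IV--VI,
Hermann, Paris, 1968.

\bibitem{BCM} M.~Brou\'e, R.~Corran, J.~Michel, \emph{Cyclotomic root systems and
bad primes}, arXiv:1704.03779.

\bibitem{C} H.~S.~M.~Coxeter, \emph{Regular Complex Polytopes}, 2nd ed.,
Cambridge Univ. Press, 1991.

\bibitem{D} M.~Deraux, \emph{Non-arithmetic ball quotients from a configuration
of elliptic curves in an Abelian surface}, arXiv:1611.05112.

\bibitem{GM} V.~Goryunov, S.~H.~Man, \emph{The complex crystallographic groups
and symmetries of $J_{10}$}, Adv. Stud. Pure Math. \textbf{43} (2006), 55--72.

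\bibitem{KTY} J.~Kaneko, S.~Tokunaga, M.~Yoshida, \emph{Complex crystallographic
groups II}, J. Math. Soc. Japan \textbf{34} (1982), 595--605.

\bibitem{LT} G.~I.~Lehrer, D.~E.~Taylor, \emph{Unitary Reflection Groups},
Cambridge Univ. Press, 2009.

\bibitem{M} D.~Mumford, \emph{Abelian Varieties}, Oxford Univ. Press, 1970.

\bibitem{N} G.~Nebe, \emph{The root lattices of the complex reflection groups},
J. Group Theory \textbf{2} (1999), 15--38.

\bibitem{PS} B.~Poonen, M.~Stoll, \emph{The Cassels--Tate pairing on polarized
abelian varieties}, Ann. of Math. \textbf{150} (1999), 1109--1149.

\bibitem{P} V.~L.~Popov, \emph{Discrete complex reflection groups}, Commun. Math.
\textbf{30} (2022), no.~3, 303--375; arXiv:2304.08941. First issued as Commun.
Math. Inst. Rijksuniv. Utrecht \textbf{15} (1982).

\bibitem{PuS} P.~Puente, A.~V.~Shepler, \emph{Steinberg's theorem for
crystallographic complex reflection groups}, arXiv:1802.03854.

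\bibitem{R} E.~M.~Rains, \emph{Quotients of abelian varieties by reflection
groups}, arXiv:2303.04786.

\bibitem{Ra} J.~G.~Ratcliffe, \emph{Foundations of Hyperbolic Manifolds}, 2nd
ed., Springer, 2006.

\bibitem{ST} G.~C.~Shephard, J.~A.~Todd, \emph{Finite unitary reflection groups},
Canad. J. Math. \textbf{6} (1954), 274--304.

\end{thebibliography}
\end{document}
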